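\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\renewcommand{\H}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[Uniqueness of the best approximation by log-polynomials]{Uniqueness of the best approximation of log-concave functions by log-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso-Guti\'errez, Gonz\'alez Merino and Villa showed that a log-concave function on $\R^n$ with finite positive integral and maximum at the origin has a majorant of least integral of the form $te^{-g^{1/d}}$, with $g$ a homogeneous polynomial of even degree $d$. They left open whether this majorant is unique.

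We answer this question in all dimensions and degrees: the majorant is unique for every function if and only if $n=1$, $d=2$ or $(n,d)=(2,4)$. These are also exactly the cases in which it is characterized by its contact points. In every other case the set of best majorants can be homeomorphic to any non-empty compact subset of the line.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{agjv} the ellipsoid theorem of John \cite{J} was carried over to log-concave functions. The dual construction appears in \cite{LSW}: among the majorants $t\exp(-|T(x-x_0)|)$ of a log-concave function with finite positive integral, exactly one has least integral. Other radial profiles were studied in \cite{IN} and \cite{IT}, and contact conditions for pairs of functions in \cite{IN2}.

In another direction, Lasserre \cite{La} replaced ellipsoids by the sets
$$
G_1(g)=\{x\in\R^n:g(x)\le1\},
$$
where $g$ belongs to the space $\H_d(\R^n)$ of homogeneous polynomials, or forms, of even degree $d$. He showed that a compact set with non-empty interior lies in a unique such set of least volume, and he described this set through contact points. A version for intrinsic volumes is given in \cite{LN}.

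The two extensions were combined by Alonso-Guti\'errez, Gonz\'alez Merino and Villa \cite{AGV}. Let $\mathcal F_0(\R^n)$ be the set of log-concave functions $f$ on $\R^n$ with $0<\int f<+\infty$ and $\|f\|_\infty=f(0)=1$. They considered the following problem.

\begin{problem}\label{p1}
For $f\in\mathcal F_0(\R^n)$ and an even $d\ge2$, find the least value of
$$
\int_{\R^n}te^{-g(x)^{1/d}}\,dx=t\,n!\,|G_1(g)|
$$
over the numbers $t\ge1$ and the non-negative $g\in\H_d(\R^n)$ with $f\le te^{-g^{1/d}}$.
\end{problem}

By \cite[Theorem 1.1]{AGV}, Problem \ref{p1} always has a solution $(t,g)$. We call $t$ its \emph{height}. The admissible pairs $(\log t,g)$ need not form a convex set, and for $d\ge4$ the question of uniqueness was left open in \cite{AGV}, where no function with two solutions was known. Our main result settles it.

\begin{thm}\label{thm:main}
Let $n\ge1$ and let $d\ge2$ be even. Problem \ref{p1} has a unique solution for every $f\in\mathcal F_0(\R^n)$ if and only if
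\begin{equation}\label{eq:good}
n=1,\qquad\text{or}\qquad d=2,\qquad\text{or}\qquad (n,d)=(2,4).
\end{equation}
\end{thm}

The case $n=1$ is elementary, and the case $d=2$ is essentially contained in \cite{agjv}, \cite{LSW} and \cite{IT}. The new assertions are uniqueness for binary quartics, with no symmetry assumed on $f$, and its failure for all the remaining pairs. By \cite[Lemma 2.3]{AGV}, the pairs in \eqref{eq:good} are exactly those for which the cone $\F_d(\R^n)=\{g\in\H_d(\R^n):|G_1(g)|<+\infty\}$ is open.

Let $S(f)$ be the set of the logarithms of the heights of all solutions. It is a compact subset of $[0,n]$, homeomorphic to the set of solutions (see Lemma \ref{lem:basic}). The next result shows that, outside \eqref{eq:good}, there is no further topological restriction, that regularity does not restore uniqueness, and that the diameter of $S(f)$ can be of order $n$.

\begin{thm}\label{thm:non}
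Let $d$ be even, and assume that $n\ge3$ and $d\ge4$, or that $n=2$ and $d\ge6$.
\begin{enumerate}
\item There is $\delta=\delta(n,d)>0$ such that every non-empty compact set $E\subset[0,\delta]$ equals $S(f)$ for some even $f\in\mathcal F_0(\R^n)$.
\item Some even, positive, real analytic and strictly log-concave $f\in\mathcal F_0(\R^n)$ has more than one solution.
\item Some even $f\in\mathcal F_0(\R^n)$ has two solutions whose heights have ratio at least $e^{c_dn}$, where $c_d>0$ depends only on $d$.
\end{enumerate}
\end{thm}

This differs from the non-uniqueness found in \cite{IT} for certain radial profiles, where the minimizers are translates of each other. Here the center is fixed, and both the height and the form vary. Nevertheless, functions with several solutions are exceptional.

\begin{thm}\label{thm:generic}
Let $f\in\mathcal F_0(\R^n)$ and let $d\ge2$ be even. For all but countably many $\tau>0$, Problem \ref{p1} for $f^\tau$ has a unique solution.
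\end{thm}

In \cite{AGV} touching conditions were given only for a second problem, in which the exponent $1/d$ is dropped. To state them for Problem \ref{p1}, write $f=e^{-u}$ and, for $r>0$, let
$$
Z_r(f)=\overline{\left\{\frac{(x,1)}{r+b}\,:\,x\in\R^n,\ u(x)\le b<+\infty\right\}}\subset\R^n\times[0,1/r].
$$
Suppose that $f$ is upper semicontinuous and $f\le e^{r-g^{1/d}}$. A pair $(y,a)\in Z_r(f)$ with $g(y)=1$ and $a>0$ then corresponds to a point $y/a$ at which the two functions agree. The pairs with $a=0$ represent contacts at infinity.

\begin{thm}\label{thm:touching}
Let $f\in\mathcal F_0(\R^n)$, let $r>0$, and let $g\in\H_d(\R^n)$ be positive definite with $f\le e^{r-g^{1/d}}$. Consider the following statements.
\begin{enumerate}
\item[(i)] $(e^r,g)$ solves Problem \ref{p1}.
\item[(ii)] There are $m\le\binom{n+d-1}{d}+1$ pairs $(y_i,a_i)\in Z_r(f)$ with $g(y_i)=1$, and weights $\lambda_i>0$, such that
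$$
\sum_{i=1}^m\lambda_ia_i=\frac1n\qquad\text{and}\qquad
\sum_{i=1}^m\lambda_ih(y_i)=\frac{n+d}{n|G_1(g)|}\int_{G_1(g)}h(x)\,dx
$$
for every $h\in\H_d(\R^n)$.
\end{enumerate}
Then (i) implies (ii). The converse holds for all such $f$, $r$ and $g$ if and only if $(n,d)$ satisfies \eqref{eq:good}.
\end{thm}

The plan of the paper is the following. In Section \ref{sec:forms} we collect the basic properties of the problem and introduce a quadratic form $Q$ which governs its second variation. Section \ref{sec:quartics} proves the positivity of $Q$ that is needed for binary quartics. Section \ref{sec:unique} contains the uniqueness results and Section \ref{sec:non} the counterexamples. In Section \ref{sec:second} we remove the boundedness hypothesis from the result of \cite{AGV} on the second problem.

\section{Homogeneous polynomials and contact measures}\label{sec:forms}

For a non-negative $g\in\H_d(\R^n)$ we have
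$$
V(g):=|G_1(g)|=\frac1{\Gamma(\frac nd+1)}\int_{\R^n}e^{-g(x)}\,dx
$$
(see \cite{La} or \cite[Lemma 2.2]{AGV}). Hence $V$ is lower semicontinuous, by Fatou's lemma, and $\log V$ is strictly convex on $\F_d(\R^n)$, by H\"older's inequality.

We write $\nu(h)$ for $\int h\,d\nu$. If $g$ is positive definite, let $\mu_g$ be the cone measure on $\{g=1\}$, that is, the radial projection of the uniform probability on $G_1(g)$. Integration in polar coordinates gives
$$
\mu_g(h)=\frac{n+d}{nV(g)}\int_{G_1(g)}h(x)\,dx,\qquad h\in\H_d(\R^n).
$$
Together with Jensen's inequality it also gives, for non-negative $g'\in\H_d(\R^n)$,
\begin{equation}\label{eq:jensen}
\frac{V(g')}{V(g)}=\mu_g\big((g')^{-n/d}\big)\ge\mu_g(g')^{-n/d}.
\end{equation}
Expanding the identity in \eqref{eq:jensen} we get, as $h\to0$ in $\H_d(\R^n)$,
\begin{equation}\label{eq:taylor}
\log V(g+d\cdot h)=\log V(g)-n\mu_g(h)+\frac n2B(h)+O(\|h\|^3),
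\end{equation}
where $B(h)=(n+d)\mu_g(h^2)-n\mu_g(h)^2$ is a positive definite quadratic form.

A \emph{cubature} for $g$ is a probability measure $\nu$ on $\{g=1\}$ with $\nu(h)=\mu_g(h)$ for all $h\in\H_d(\R^n)$. To $g$ and $\nu$ we attach the quadratic form
\begin{equation}\label{eq:Q}
Q(h)=(n+d)\mu_g(h^2)-n\mu_g(h)^2-(d-1)\nu(h^2),\qquad h\in\H_d(\R^n).
\end{equation}

Now let $f=e^{-u}\in\mathcal F_0(\R^n)$. For $r\ge0$ put
$$
\A_r=\{g\in\H_d(\R^n):0\le g\le(r+u)^d\},\qquad\psi_f(r)=\inf_{g\in\A_r}\log V(g).
$$
The following lemma is essentially contained in \cite[Section 3]{AGV}. We include a short proof.

\begin{lemma}\label{lem:basic}
The function $\psi_f:[0,+\infty)\to(-\infty,+\infty]$ is continuous and non-increasing, and it is finite on $(0,+\infty)$. Where it is finite, the infimum is attained at a unique form $g_r$, which depends continuously on $r$. The solutions of Problem \ref{p1} are the pairs $(e^r,g_r)$ such that $r$ minimizes $r+\psi_f(r)$, and the set $S(f)$ of these minimizers is a non-empty compact subset of $[0,n]$.
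\end{lemma}

\begin{proof}
The sets $\A_r$ are convex and closed, and they increase with $r$. They are bounded, because $u$ is bounded on some ball. Since $f$ is log-concave and integrable, $u$ grows at least linearly at infinity. As $u\ge0$, for each $r>0$ the set $\A_r$ contains a positive multiple of $|x|^d$. This gives the finiteness and monotonicity of $\psi_f$, and the existence and uniqueness of $g_r$.

If $0<r<r'$ then $(r/r')^d\A_{r'}\subset\A_r$, so $\psi_f(r)+n\log r$ is non-decreasing. Therefore $\psi_f$ is continuous on $(0,+\infty)$, and $r+\psi_f(r)$ is strictly increasing on $[n,+\infty)$. If $r_j\to r\ge0$, every limit point $g$ of $(g_{r_j})$ belongs to $\A_r$ and satisfies $\log V(g)\le\limsup\psi_f(r_j)$. This proves the continuity of $\psi_f$ at $0$ and the continuity of $g_r$. The last assertion follows.
\end{proof}

For $r>0$ the set $Z_r(f)$ is compact, since $r+u$ dominates a positive multiple of $|x|$. It is convex, being the closure of a projective image of the epigraph of $u$. By homogeneity, for every non-negative form $g$ and every $s\ge-r$,
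\begin{equation}\label{eq:Z}
g\in\A_{r+s}\quad\Longleftrightarrow\quad g(y)\le(1+sa)^d\ \text{ for all }(y,a)\in Z_r(f).
\end{equation}

Let $g\in\A_r$ be positive definite. A \emph{contact measure} for $(r,g)$ is a finitely supported probability $\nu$ on
$$
\mathcal C=\{(y,a)\in Z_r(f):g(y)=1\}
$$
whose marginal in $y$ is a cubature for $g$. Apart from the bound on $m$, condition (ii) in Theorem \ref{thm:touching} says that there is a contact measure with $\nu(a)=1/n$; note that $h=g$ gives $\sum\lambda_i=1$. The first two parts of the next lemma use the classical separation argument (cf.\ \cite{J}, \cite{La}).

\begin{lemma}\label{lem:contact}
Let $r>0$ and let $g\in\A_r$ be positive definite.
\begin{enumerate}
\item If $(e^r,g)$ solves Problem \ref{p1}, there is a contact measure with $\nu(a)=1/n$ and at most $\binom{n+d-1}{d}+1$ atoms.
\item If $g=g_r$, there is a contact measure with at most $\binom{n+d-1}{d}$ atoms.
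\item If $\nu$ is a contact measure, then $g=g_r$ and, as $s\to0$,
$$
\psi_f(r+s)\ge\psi_f(r)-n\nu(a)s-O(s^2).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $(\mu_g,1/n)\in\H_d(\R^n)^*\times\R$ is not in the convex hull of the compact set $\{(\delta_y,a):(y,a)\in\mathcal C\}$. Then there are $h\in\H_d(\R^n)$ and $s\in\R$ with
$$
h(y)-sa<0<\mu_g(h)-\frac sn\qquad\text{for all }(y,a)\in\mathcal C.
$$
Here the separating constant has been made $0$ by adding a multiple of $g$ to $h$. For small $\varepsilon>0$ the form $g'=g+\varepsilon d\cdot h$ is positive definite. On a fixed neighbourhood of $\mathcal C$ in $Z_r(f)$ we have $g'(y)\le1+\varepsilon dsa\le(1+\varepsilon sa)^d$. On the rest of $Z_r(f)$ the supremum of $g$ is less than $1$, so $g'(y)\le(1+\varepsilon sa)^d$ holds there too when $\varepsilon$ is small. By \eqref{eq:Z}, $g'\in\A_{r+\varepsilon s}$. By \eqref{eq:taylor},
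$$
\varepsilon s+\log V(g')-\log V(g)=\varepsilon(s-n\mu_g(h))+O(\varepsilon^2)<0,
$$
a contradiction. The number of atoms is bounded by Carath\'eodory's theorem, since all the functionals involved take the value $1$ at $g$.

(2) Repeat the argument without the last coordinate, so that $s=0$.

(3) If $g'\in\A_{r+s}$, then $\mu_g(g')=\nu(g')\le\nu((1+sa)^d)$ by \eqref{eq:Z}. By \eqref{eq:jensen},
$$
\psi_f(r+s)\ge\log V(g)-\frac nd\log\nu\big((1+sa)^d\big).
$$
Taking $s=0$ gives $g=g_r$, and expanding in $s$ gives the estimate.
\end{proof}

We finish this section with the powers of $f$. For $\tau>0$ we have $\psi_{f^\tau}(\tau r)=\psi_f(r)-n\log\tau$. Thus
\begin{equation}\label{eq:powers}
S(f^\tau)=\tau M_\tau,\qquad M_\tau:=\{r\ge0:r\text{ minimizes }\tau r+\psi_f(r)\}.
\end{equation}

\begin{lemma}\label{lem:chord}
Let $0\le r_1<r_*<r_2$, with $\psi_f(r_1)$ finite. Assume that $(r_*,\psi_f(r_*))$ lies strictly above the chord of the graph of $\psi_f$ over $[r_1,r_2]$. Then no set $M_\tau$ contains $r_*$, and some set $M_\tau$ contains points on both sides of $r_*$.
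\end{lemma}

\begin{proof}
The first claim is clear. Consider the set of $\tau$ for which $M_\tau$ meets $[0,r_*]$, and the set of $\tau$ for which it meets $[r_*,+\infty)$. These sets cover $(0,+\infty)$. They are relatively closed, since $\psi_f$ is continuous and $M_\tau\subset[0,n/\tau]$. The first one contains all large $\tau$. The second one contains all small $\tau$, because $\psi_f$ is non-increasing and $\psi_f(r_*)>\psi_f(r_2)$. By connectedness they intersect.
\end{proof}

\section{An inequality for binary quartics}\label{sec:quartics}

The aim of this section is the following result.

\begin{propo}\label{prop:key}
Assume \eqref{eq:good}. Let $g\in\H_d(\R^n)$ be positive definite, and let $\nu$ be a cubature for $g$ with $\conv(\supp\nu)\subset G_1(g)$. If $h\in\H_d(\R^n)$ is non-negative on $\supp\nu$ and $\mu_g(h)>0$, then $Q(h)>0$.
\end{propo}

The statement is invariant under linear changes of variables, and only the case $(n,d)=(2,4)$ requires work. A positive definite binary quartic is a product of two positive definite quadratic forms. After diagonalizing them simultaneously and rescaling the axes, it becomes a multiple of
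$$
(x^2+\lambda y^2)(\lambda x^2+y^2)=(1+\lambda)^2x^2y^2+\lambda(x^2-y^2)^2,\qquad\lambda>0.
$$
So we may assume that, for some $L=1+\ell\ge1$,
$$
g=X^2+Y^2,\qquad X=2xy,\qquad Y=\frac{x^2-y^2}{\sqrt L}.
$$
Let $R=x^2+y^2$ and $\mu=\mu_g$. On $\{g=1\}$ we write
$$
X=\cos\theta,\qquad Y=\sin\theta,\qquad R^2=X^2+LY^2=1+\ell\sin^2\theta.
$$
If $\vartheta$ is the polar angle of $(x,y)$, then $\mu$ is proportional to $R\,d\vartheta$, and $2\vartheta$ is the polar angle of $(\sqrt LY,X)$. Hence $2|d\vartheta|=\sqrt LR^{-2}|d\theta|$, and the distribution of $\theta\in[0,2\pi)$ under $\mu$ is proportional to $d\theta/R$. Put
$$
p=\mu(Y^2),\qquad q=1-p,\qquad A=\mu(R^2)=1+\ell p,
$$
$$
c=\mu(\cos2\theta)=1-2p,\qquad c'=\mu(\cos4\theta).
$$
We will use the quartics
$$
P_1=RX,\qquad P_2=RY,\qquad P_3=2XY,\qquad P_4=X^2-Y^2-cg.
$$
Since $\mu$ is invariant under changes of sign of $X$ and of $Y$, the forms $g,P_1,\dots,P_4$ are an orthogonal basis of $\H_4(\R^2)$ in $L^2(\mu)$. Let $\sigma_j=\mu(P_j^2)$.

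\begin{lemma}\label{lem:moments}
Let $\rho=(\sqrt L-1)/(\sqrt L+1)$. Then:
\begin{enumerate}
\item $\sigma_1=\frac{A+q}3$, $\ \sigma_2=\frac{2A-q}3\ge\frac A2$, $\ \sigma_3=\frac{1-c'}2$ and $\sigma_4=\frac{1+c'}2-c^2$.
\item $c=\rho(\frac12+\eta)$ with $0\le\eta\le\frac{\rho^2}{16(1-\rho^2)}$.
\item If $\ell\le24$, then $0\le c\le\frac{11}{30}$ and $c^2\le c'\le\frac32c^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integrating the derivative of $R\sin\theta\cos\theta$ over a period gives $\sigma_2-\sigma_1=\ell\mu(X^2Y^2)\ge0$. Moreover $\sigma_1+\sigma_2=A$ and $\sigma_1=q+\ell\mu(X^2Y^2)$. These relations determine $\sigma_1$ and $\sigma_2$. The other two formulas follow from $P_3=\sin2\theta$ and $P_4=\cos2\theta-c$.

For $\ell=0$ we have $\rho=c=c'=0$, so we assume $\ell>0$ from now on.

(2) We have $\ell=4\rho/(1-\rho)^2$ and $R=|1-\rho e^{2i\theta}|/(1-\rho)$. Thus $1/R$ is proportional to $|\sum_{j\ge0}\gamma_j\rho^je^{2ij\theta}|^2$, where $\gamma_j=4^{-j}\binom{2j}j$. Since $\gamma_{j+1}=(\frac12+\frac j{2j+2})\gamma_j$,
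$$
c=\frac{\sum_j\gamma_j\gamma_{j+1}\rho^{2j+1}}{\sum_j\gamma_j^2\rho^{2j}},\qquad
\eta=\frac{\sum_{j}\frac j{2j+2}\gamma_j^2\rho^{2j}}{\sum_j\gamma_j^2\rho^{2j}}.
$$
The denominator is at least $1$. The coefficient $\frac j{2j+2}\gamma_j^2$ equals $0,\frac1{16},\frac3{64}$ for $j=0,1,2$, and it is at most $\frac12\gamma_3^2=\frac{25}{512}<\frac1{16}$ for $j\ge3$. This proves (2).

(3) Here $\rho\le\frac23$, so $\eta\le\frac1{20}$ and $c\le\frac{11}{20}\rho\le\frac{11}{30}$. By the proof of (1),
$$
\frac{\ell(1-c')}8=\sigma_2-\sigma_1=\frac13\Big(\frac{\ell(1-c)}2-c\Big).
$$
That is, $1+3c'=4c(\ell+2)/\ell=2c(1+\rho^2)/\rho$, or
$$
3c'=\rho^2+2\eta(1+\rho^2).
$$
Hence $3c'\ge\rho^2\ge3c^2$. By (2) we have $2\eta\le2\eta\rho^2+\rho^2/8$, and so $3c'\le\rho^2(\frac98+4\eta)\le\frac92c^2$.
\end{proof}

For large $L$ the set $G_1(g)$ has long arms along the coordinate axes. A cubature has to reach into an arm on each axis, and then the convexity hypothesis bounds their length.

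\begin{lemma}\label{lem:convex}
If $g$ has a cubature $\nu$ with $\conv(\supp\nu)\subset G_1(g)$, then $\ell\le24$ and $A\le8$.
\end{lemma}

\begin{proof}
Consider the function $\omega=\sqrt LY/R$, with values in $[-1,1]$. Let $z=(x,y)$ and $z'=(x',y')$ be points where its restriction to $\supp\nu$ attains its maximum $\alpha$ and its minimum $-\beta$. The quartic $(\alpha R-\sqrt LY)(\beta R+\sqrt LY)$ is non-negative on $\supp\nu$, and its integral is $\alpha\beta A-Lp$. So $\alpha\beta\ge Lp/A$, and in particular $\alpha,\beta>0$. On $\{g=1\}$ we have $Y^2=\omega^2/(L-\ell\omega^2)$. Therefore
$$
\Pi:=-Y(z)Y(z')=\frac{\alpha\beta}{\sqrt{(L-\ell\alpha^2)(L-\ell\beta^2)}}\ge\frac{\alpha\beta}{L-\ell\alpha\beta}\ge\frac p{A-\ell p}=p.
$$

Let $J=X(z)X(z')$. Since $X^2+Y^2=1$ at both points,
$$
|J|\le1-\Pi,\qquad(X(z)+X(z'))^2=(1+J)^2-\Pi^2.
$$
The midpoint of $z$ and $z'$ belongs to $G_1(g)$, where $|X|\le1$. This gives
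$$
|xy'+x'y|\le2+\tfrac12|X(z)+X(z')|.
$$
On the other hand,
$$
(xy'+x'y)^2=(x^2-y^2)(y'^2-x'^2)+(xx'+yy')^2\ge L\Pi+J.
$$
Consequently,
$$
L\Pi\le\Big(2+\tfrac12\sqrt{(1+J)^2-\Pi^2}\Big)^2-J.
$$
The right-hand side increases with $J$, because the square root has derivative at least $1$. Replacing $J$ by $1-\Pi$ we obtain $1+\ell\Pi\le(2+\sqrt{1-\Pi})^2$. As $\Pi\ge p$,
\begin{equation}\label{eq:A}
A\le(2+\sqrt q)^2\le9.
\end{equation}

Now $A=\int R\,d\theta\big/\int R^{-1}d\theta$ increases with $\ell$, and so does the upper bound for $c$ in Lemma \ref{lem:moments}(2). For $\ell\le35$, that is, $\rho\le\frac57$, this bound gives $c<0.41$, so $p>0.29$ and $q<0.71$. In particular $A>11$ at $\ell=35$. Thus \eqref{eq:A} forces $\ell<35$, and then $A<(2+\sqrt{0.71})^2<8.2$. At $\ell=24$ we have $p\ge\frac{19}{60}$ and $A\ge8.6$. Hence $\ell<24$. Finally $q\le\frac{41}{60}$, and \eqref{eq:A} gives $A\le(2+\sqrt{41/60})^2<8$.
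\end{proof}

Define
$$
T_1=T_2=A,\qquad T_3=T_4=1-c^2,\qquad\kappa_j=\max\Big\{\frac{25}{24\sigma_j}-\frac2{T_j},\,0\Big\}.
$$

\begin{lemma}\label{lem:bessel}
For every cubature $\nu$ for $g$ and every $\zeta\in\R^4$,
$$
\nu\Big(\big(\textstyle\sum_j\zeta_jP_j\big)^2\Big)\le\sum_jT_j\zeta_j^2.
$$
\end{lemma}

\begin{proof}
Consider the complex quadratic form
$$
H=(\zeta_1-i\zeta_2)R+(\zeta_4-i\zeta_3)\big((1-c)X+i(1+c)Y\big).
$$
On $\{g=1\}$ we have $\sum_j\zeta_jP_j=\operatorname{Re}(e^{i\theta}H)$. Since $|H|^2$ is a quartic, the left-hand side is at most $\nu(|H|^2)=\mu(|H|^2)=\sum_jT_j\zeta_j^2$.
\end{proof}

\begin{lemma}\label{lem:numbers}
If $\ell\le24$ and $A\le8$, then $\sum_{j=1}^4\kappa_jP_j^2<1$ on $\{g=1\}$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:moments} throughout. In particular $0\le c\le\frac{11}{30}$, $p\ge\frac{19}{60}$ and $\frac12\le q\le\frac{41}{60}$. From $c^2\le c'\le\frac32c^2$ we get
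$$
\kappa_3\le\frac{1+11c^2}{6(2-3c^2)(1-c^2)}\le\frac3{10},\qquad\kappa_4\le\frac1{12(1-c^2)}\le\frac1{10}.
$$
Hence
$$
\kappa_3P_3^2+\kappa_4P_4^2\le\frac3{10}+\frac{3c^2}{20}-\frac15\Big(\cos2\theta+\frac c2\Big)^2<\frac13.
$$

It remains to show that $\kappa_1P_1^2+\kappa_2P_2^2\le\frac23$. We have
$$
\kappa_1=\frac{(9A-16q)_+}{8A(A+q)}\le\frac{9A-8}{8A^2+4A}\le\frac14,\qquad
\kappa_2=\frac{(16q-7A)_+}{8A(2A-q)}\le\frac1{12A}\le\frac1{12}.
$$
The bound $\frac14$ is equivalent to $(A-2)^2\ge0$, and the bound for $\kappa_2$ comes from $\sigma_2\ge A/2$. The function $P_1^2=(1+\ell Y^2)(1-Y^2)$ increases with $\ell$ for fixed $Y$, and for $\ell\ge1$ its maximum is $L^2/(4\ell)$.

If $\ell\le2$, then $P_2^2\le3$ and $\kappa_1P_1^2+\kappa_2P_2^2\le\frac14\cdot\frac98+\frac3{12}<\frac23$.

If $\ell\ge2$, then $7A\ge7\cdot\frac{49}{30}>16\cdot\frac{41}{60}$, so $\kappa_2=0$. For $2\le\ell\le8$ we conclude from $\kappa_1P_1^2\le\frac14\cdot\frac{81}{32}<\frac23$.

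If $\ell\ge8$, then $\frac72\le A\le8$. As $\ell=(A-1)/p$ and $L=(A-q)/p$,
$$
\kappa_1P_1^2\le\Phi(A,q):=\frac{(9A-16q)(A-q)^2}{32(1-q)A(A+q)(A-1)}.
$$
On the rectangle $[\frac72,8]\times[\frac12,\frac{41}{60}]$,
$$
\partial_q\log\Phi=\frac1{1-q}-\frac{16}{9A-16q}-\frac2{A-q}-\frac1{A+q}\ge2-\frac45-\frac34-\frac14>0.
$$
On its side $q=\frac{41}{60}$, where $\frac{16}9q>1$,
$$
\partial_A\log\Phi=\Big(\frac1{A-\frac{16}9q}-\frac1{A-1}\Big)+\Big(\frac2{A-q}-\frac1A-\frac1{A+q}\Big)>0.
$$
Therefore
\[
\Phi(A,q)\le\Phi\big(8,\tfrac{41}{60}\big)=\frac{3664\cdot439^2}{60\cdot1792\cdot19\cdot521}<0.664<\frac23.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $m=\mu_g(h)>0$. If $n=1$, then $h=mg$ and $Q(h)=m^2$.

If $d=2$, we may assume that $g=|x|^2$ and $h=\langle Tx,x\rangle$, with $T\ne0$ symmetric. Then $m=\tr T/n$ and $n(n+2)\mu_g(h^2)=(\tr T)^2+2\tr T^2$. Also $\nu(h^2)\le\nu(|Tx|^2)=\tr T^2/n$. Thus $Q(h)\ge\tr T^2/n>0$.

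Let $(n,d)=(2,4)$. Write $h=mg+h_0$ with $h_0=\sum_j\xi_jP_j$, and put
$$
b_j=\nu(hP_j)=\nu(h_0P_j),\qquad W=\nu(h_0^2)=\sum_j\xi_jb_j.
$$
By Lemma \ref{lem:bessel} with $\zeta_j=b_j/T_j$,
$$
0\le\nu\Big(\big(h_0-\textstyle\sum_j\zeta_jP_j\big)^2\Big)\le W-\sum_jb_j^2/T_j.
$$
Writing $-3W=-5W+2W$ and completing squares, we obtain
\begin{align*}
Q(h)&=m^2+6\sum_j\sigma_j\xi_j^2-3W\\
&\ge m^2+\sum_j\Big(6\sigma_j\xi_j^2-5\xi_jb_j+\frac{2b_j^2}{T_j}\Big)\ge m^2-\sum_j\kappa_jb_j^2.
\end{align*}
Since $h\,d\nu$ is a non-negative measure of mass $m$, the Cauchy--Schwarz inequality gives $b_j^2\le m\,\nu(hP_j^2)$. By Lemmas \ref{lem:convex} and \ref{lem:numbers}, $\sum_j\kappa_jb_j^2<m^2$.
\end{proof}

\section{Uniqueness of the best approximation}\label{sec:unique}

The function $\psi_f$ need not be differentiable. The next lemma plays the role of a second derivative test.

\begin{lemma}\label{lem:nomax}
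Assume \eqref{eq:good} and let $f\in\mathcal F_0(\R^n)$. Then $F(r)=r+\psi_f(r)$ has no local maximum, strict or not, in $(0,+\infty)$.
\end{lemma}

\begin{proof}
Suppose that $r>0$ is a local maximum, and let $g=g_r$. Under \eqref{eq:good}, a form with $V(g)<+\infty$ is positive definite. This is clear if $n=1$ or $d=2$. A real zero of a non-negative binary quartic is at least double, which makes $g^{-1/2}$ non-integrable on the unit circle.

By Lemma \ref{lem:contact}(2) there is a contact measure $\nu$. The projection of $Z_r(f)$ to $\R^n$ is convex, and it lies in $G_1(g)$ by \eqref{eq:Z}. So the marginal of $\nu$ satisfies the hypothesis of Proposition \ref{prop:key}.

Write $g_{r+s}=g+d\cdot h_s$. By Lemma \ref{lem:basic}, $h_s\to0$ as $s\to0$. By \eqref{eq:Z},
$$
\varepsilon_s(y,a):=\frac{(1+sa)^d-1}d-h_s(y)\ge0\qquad\text{on }\supp\nu.
$$
Using \eqref{eq:taylor} and $\mu_g(h_s)=\nu(h_s)$, we get for small $s$ of either sign
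\begin{equation}\label{eq:second}
\begin{split}
0\ge F(r+s)-F(r)={}&s(1-n\nu(a))+n\nu(\varepsilon_s)+\frac n2(1+o(1))B(h_s)\\
&-\frac{n(d-1)}2s^2\nu(a^2)+O(|s|^3).
\end{split}
\end{equation}
The terms $\nu(\varepsilon_s)$ and $B(h_s)$ are non-negative. Hence $\nu(a)=1/n$, and then both terms are $O(s^2)$. As $B$ is positive definite, $h_s/s$ converges to a form $h$ along some sequence $s\to0$. At each atom $(y,a)$ of $\nu$ we have $\varepsilon_s=O(s^2)$, so $h(y)=a\ge0$. In particular $\mu_g(h)=1/n$ and $\nu(h^2)=\nu(a^2)$. Dropping the term $n\nu(\varepsilon_s)$ in \eqref{eq:second}, dividing by $s^2$ and passing to the limit, we find $Q(h)\le0$. This contradicts Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{eq:good}, and suppose that $S(f)$ contains two points $r_0<r_1$. The function $r+\psi_f(r)$ is finite and continuous on $[r_0,r_1]$, and it is minimal at both endpoints. So it attains its maximum over this interval at an interior point, against Lemma \ref{lem:nomax}. By Lemma \ref{lem:basic}, the solution is unique. The converse follows from Theorem \ref{thm:non}(1), which is proved in the next section.
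\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\tau<\tau'$, $r\in M_\tau$ and $r'\in M_{\tau'}$. Adding the two inequalities which express their minimality gives $r'\le r$. So the open intervals $(\min M_\tau,\max M_\tau)$ are pairwise disjoint, and only countably many of them are non-empty. Now apply \eqref{eq:powers} and Lemma \ref{lem:basic}.
\end{proof}

\section{Functions with many best approximations}\label{sec:non}

In this section $d=2k$, and $\mu$ is the uniform probability on $S^{n-1}$, which is the cone measure of $|x|^d$. We call a form or a measure \emph{invariant} if it is preserved by all the orthogonal maps which preserve $\{\pm e_1\}$. On the sphere, the invariant forms are the even polynomials in $x_1$ of degree at most $d$.

We need some classical facts on orthogonal polynomials (see \cite[Chapter 1]{Ga}). Let $n\ge2$. Under $\mu$, the density of $x_1$ is proportional to $(1-x_1^2)^{(n-3)/2}$. Let $C$ be the Gegenbauer polynomial of degree $k$ for the weight $(1-x_1^2)^{(n-1)/2}$, normalized by $C(1)=1$. It has the parity of $k$. The monic orthogonal polynomials for this weight satisfy
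\begin{equation}\label{eq:rec}
x_1\pi_j=\pi_{j+1}+\beta_j\pi_{j-1},\qquad\beta_j=\frac{j(j+n-1)}{(2j+n)(2j+n-2)}.
\end{equation}
The Gauss--Lobatto rule for the distribution of $x_1$ has as nodes $\pm1$ and the $k$ zeros of $C$. Its weights are positive and symmetric, and it is exact up to degree $2k+1$. Spreading each weight uniformly over the corresponding parallel, we obtain an invariant cubature $\nu$ for $|x|^d$ with support
$$
\{\pm e_1\}\cup\Sigma,\qquad\Sigma=\{x\in S^{n-1}:C(x_1)=0\}.
$$
Let $w=\nu(\{\pm e_1\})=\mu(C^2)$. For $n=3$ the rule is the Legendre--Lobatto rule, and $w=\frac2{(k+1)(k+2)}$.

\begin{lemma}\label{lem:negative}
If \eqref{eq:good} fails, there is an invariant $h\in\H_d(\R^n)$ with $h(e_1)=1$, $h=0$ on $\Sigma$ and $Q(h)<0$.
\end{lemma}

\begin{proof}
Every form with these values has $\mu(h)=\nu(h)=\nu(h^2)=w$. Hence
\begin{equation}\label{eq:Qh}
Q(h)=(n+d)\mu(h^2)-nw^2-(d-1)w.
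\end{equation}

Let $n=2$ and $K=k+1\ge4$. Then $C(\cos\vartheta)$ is a multiple of $\sin K\vartheta/\sin\vartheta$, so $\supp\nu$ consists of the vertices of a regular $2K$-gon. The form given on the circle by $h=\frac1K\sum_{j=0}^k\cos2j\vartheta$ takes the required values. It has $w=\mu(h)=1/K$ and $\mu(h^2)=(K+1)/(2K^2)$. Thus
$$
Q(h)=\frac{4-K}K-\frac2{K^2}<0.
$$

Let $n\ge3$ and $k\ge2$. We integrate the derivative of $x_1C^2(1-x_1^2)^{(n-1)/2}$ over $[-1,1]$ and use that $x_1C'-kC$ has degree less than $k$. This gives $(d+1)\mu((1-x_1^2)C^2)=(n-1)\mu(x_1^2C^2)$, that is,
$$
\mu\big((1-x_1^2)C^2\big)=\frac{n-1}{n+d}\,w.
$$
By \eqref{eq:rec},
$$
M:=\frac{\mu(x_1^2(1-x_1^2)C^2)}{\mu((1-x_1^2)C^2)}=\beta_k+\beta_{k+1}=\frac12-\frac{n(n-2)}{2((n+d)^2-4)}.
$$
Let $\epsilon\in\{0,1\}$ have the parity of $k$, and define $h$ on the sphere by
$$
h=x_1^\epsilon\,C(x_1)\Big(1-\frac{1-x_1^2}{1-M}\Big).
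$$
This is an even polynomial of degree $k+\epsilon+2\le d$, and it takes the required values. Since $x_1^{2\epsilon}\le1$, expanding the square gives
$$
\mu(h^2)\le w\Big(1-\frac{n-1}{(n+d)(1-M)}\Big).
$$
By \eqref{eq:Qh},
$$
Q(h)\le w\Big(n+1-nw-\frac{n-1}{1-M}\Big).
$$
If $n=3$, then $\frac2{1-M}=4-\frac{12}{(d+2)(d+4)}=4-\frac32w$, so $Q(h)\le-\frac32w^2$. If $n\ge4$, we use that $M$ increases with $d$:
$$
M\ge\frac{5n+6}{(n+2)(n+6)}>\frac2{n+1}.
$$
The last inequality is equivalent to $3n^2-5n-18>0$. It follows that $\frac{n-1}{1-M}>n+1$ and $Q(h)<0$.
\end{proof}

\begin{lemma}\label{lem:curve}
If \eqref{eq:good} fails, there are an open interval $I\subset(0,+\infty)$ containing $1$ and a smooth family $(\widehat g_\rho)_{\rho\in I}$ of convex positive definite forms in $\H_d(\R^n)$ such that:
\begin{enumerate}
\item $\widehat g_\rho=1$ on $\Sigma$ and $\widehat g_\rho(e_1)=\rho^d$;
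\item $V(g)\ge V(\widehat g_\rho)$ for every non-negative $g\in\H_d(\R^n)$ with $g\le1$ on $\Sigma$ and $g(e_1)\le\rho^d$;
\item $\Psi(\rho)=\log V(\widehat g_\rho)$ satisfies $\Psi'<0$ and $\Psi''<0$ on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\sum_iw_i\nu_i$, where $w_i>0$ and the $\nu_i$ are the invariant probabilities on the orbits in $\supp\nu$. On the space $\mathcal I$ of invariant forms, the $\nu_i$ act as evaluations of a polynomial of degree at most $k$ in $x_1^2$ at no more than $k+1$ distinct points. So they are linearly independent. Let $\mathcal I_0\subset\mathcal I$ be their common kernel. With $h$ as in Lemma \ref{lem:negative}, the form $\widetilde g_\rho=|x|^d+(\rho^d-1)h$ takes the values required in (1).

By \eqref{eq:taylor}, the differential of $\log V$ at a positive definite $g$ is $-\frac nd\mu_g$, and its Hessian is positive definite. Thus $|x|^d$ is a non-degenerate critical point of $\log V$ on $\widetilde g_1+\mathcal I_0$. The implicit function theorem gives a smooth family of critical points $\widehat g_\rho\in\widetilde g_\rho+\mathcal I_0$ with $\widehat g_1=|x|^d$. They satisfy (1). For $\rho$ near $1$ they are positive definite and convex, since the Hessian of $|x|^d$ is positive definite on the sphere.

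Being critical means that $\mu_{\widehat g_\rho}=\sum_iw_i(\rho)\nu_i$ on $\mathcal I$ for some numbers $w_i(\rho)$. Both sides are invariant, so they agree on all of $\H_d(\R^n)$. The $w_i(\rho)$ are continuous and $w_i(1)=w_i$, so they are positive near $1$. Hence every $g$ as in (2) has $\mu_{\widehat g_\rho}(g)\le\mu_{\widehat g_\rho}(\widehat g_\rho)=1$, and (2) follows from \eqref{eq:jensen}.

Finally, by (2), \eqref{eq:taylor} and \eqref{eq:Qh},
$$
\Psi(1+s)\le\log V(\widetilde g_{1+s})=\Psi(1)-nws+\frac n2Q(h)s^2+O(|s|^3).
$$
So $\Psi'(1)=-nw<0$ and $\Psi''(1)\le nQ(h)<0$. Shrinking $I$ gives (3).
\end{proof}

The next lemma provides the examples in high dimension. Its proof uses the replacement method of Lindeberg \cite{Li}.

\begin{lemma}\label{lem:high}
Let $d\ge4$, $N(x)=n^{1/4}\|x\|_4$ and $f=\exp(-\max\{|x|,N(x)-1\})$. There are $C_1,c_1>0$, depending only on $d$, such that for all large $n$
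$$
\psi_f(1)-\psi_f(0)\le-c_1n,\qquad\psi_f(r)-\psi_f(0)\ge-C_1(1+nr^4)\quad(0\le r\le1).
$$
\end{lemma}

\begin{proof}
Note that $|x|\le N(x)\le\sqrt n\|x\|_\infty$. Let $0\le r\le1$ and $g\in\A_r$. Then
\begin{equation}\label{eq:norm}
g(x)^{1/d}\le\|x\|:=(1-r)|x|+rN(x).
\end{equation}
Indeed, if $N(x)>|x|$ we may scale $x$ so that $N(x)-|x|=1$, and then \eqref{eq:norm} is the definition of $\A_r$. If $N(x)=|x|$ we apply that definition to $\lambda x$ and let $\lambda\to+\infty$. In particular, $\psi_f(0)=\log|B_2^n|$, where $B_p^n$ denotes the unit ball of $\|\cdot\|_p$.

The form $|x|^{d-4}N^4$ belongs to $\A_1$. By \eqref{eq:jensen} and H\"older's inequality,
$$
e^{\psi_f(1)-\psi_f(0)}\le\mu(N^{-4n/d})\le\mu(N^{-n})^{4/d}=\Big(\frac{|n^{-1/4}B_4^n|}{|B_2^n|}\Big)^{4/d}.
$$
By Stirling's formula, the $n$-th root of the quotient in parentheses tends to $2\Gamma(\frac54)(4e)^{1/4}/\sqrt{2\pi e}<1$. This proves the first inequality.

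For the second one, let $\xi$ be a vector of independent random signs. Let $\zeta$ be an independent vector whose coordinates are independent, are bounded by some $b=b(d)\ge1$, and have the standard Gaussian moments up to order $d$. Gauss--Hermite quadrature provides such a distribution. A standard Gaussian vector $\Gamma$ has $\E|\Gamma|^d\ge n^{d/2}$, so
$$
\E g(\zeta)=\E g(\Gamma)\ge n^{d/2}\mu(g),\qquad\E g(\xi)\le n^{d/2}.
$$
Put $\varrho=1+rn^{1/4}$, so that $\|e_i\|\le\varrho\le2\sqrt n$. If $\|z\|_\infty\le b$, then by \eqref{eq:norm} the polynomial $s\mapsto g(z+se_i)$ is bounded by $((b+1)\sqrt n)^d$ for $|s|\le\sqrt n/\varrho$. Its coefficient of $s^j$ is therefore $O_d(n^{d/2}(\varrho/\sqrt n)^j)$, which is $O_d(n^{d/2}\varrho^4/n^2)$ for $4\le j\le d$.

We replace the coordinates of $\xi$ by those of $\zeta$, one at a time. Their moments agree up to order $3$, so each of the $n$ steps changes the expectation of $g$ by $O_d(n^{d/2}\varrho^4/n^2)$. Thus $\mu(g)\le1+O_d(\varrho^4/n)$. Since $\varrho^4\le8(1+nr^4)$, the claim follows from \eqref{eq:jensen}.
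\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
(1) We use the notation of Lemma \ref{lem:curve}. Fix $\delta>0$ with $[\Psi(1)-\delta,\Psi(1)]\subset\Psi(I)$. Given $E$, choose a smooth function $\chi\ge0$ on $\R$ whose zero set is $E$, and put
$$
\rho(r)=\Psi^{-1}\big(\Psi(1)-r+\varepsilon\chi(r)\big),\qquad0\le r\le\delta.
$$
The first two derivatives of $\Psi^{-1}$ are negative. So, for $\varepsilon>0$ small enough, $\rho$ is well defined, $\rho'>0$ and $\rho''<0$. Let $f=e^{-u}$, where
\begin{equation}\label{eq:u}
u(x)=\max_{0\le s\le\delta}\big(\widehat g_{\rho(s)}(x)^{1/d}-s\big).
\end{equation}
Each $\widehat g_\rho^{\,1/d}$ is a norm. Hence $u$ is even and convex, $u(0)=0$, and $u$ dominates a norm. Thus $f\in\mathcal F_0(\R^n)$. By construction, $\widehat g_{\rho(r)}\in\A_r$ for $0\le r\le\delta$.

Let $r\ge0$ and $g\in\A_r$. For $y\in\Sigma$ and $\lambda>0$ we have $u(\lambda y)=\lambda$ and $u(\lambda e_1)\le\lambda\rho(\delta)$. Letting $\lambda\to+\infty$ gives $g\le1$ on $\Sigma$ and $g(e_1)\le\rho(\delta)^d$. If $r\le\delta$, take $\lambda=1/\rho'(r)$. The concavity of $\rho$ gives $u(\lambda e_1)=\lambda\rho(r)-r$, and therefore $g(e_1)\le\rho(r)^d$. By Lemma \ref{lem:curve}(2), $\psi_f(r)=\Psi(\rho(\min\{r,\delta\}))$. Consequently,
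\begin{equation}\label{eq:profile}
r+\psi_f(r)=\Psi(1)+\varepsilon\chi(r),\qquad0\le r\le\delta,
\end{equation}
and $r+\psi_f(r)$ is strictly increasing for $r\ge\delta$. So $S(f)=E$.

(2) Take $f=e^{-u}$ as in \eqref{eq:u}, with $E=\{0,\delta\}$. By \eqref{eq:profile}, $\psi_f$ is not convex on $(0,\delta)$. The function $u$ is Lipschitz. Given $\eta>0$, we convolve it with a centered Gaussian density of small variance and subtract the value at the origin. The result is an even, convex and real analytic function $\widetilde u$ with $\widetilde u(0)=0$ and $|\widetilde u-u|\le\eta$. It is strictly convex: if it were affine on a segment it would be affine on a whole line, whereas it tends to $+\infty$ in every direction.

The function $\widetilde f=e^{-\widetilde u}$ belongs to $\mathcal F_0(\R^n)$, and
$$
\psi_f(r+\eta)\le\psi_{\widetilde f}(r)\le\psi_f(r-\eta),\qquad r>\eta.
$$
So $\psi_{\widetilde f}$ is not convex on $(0,\delta)$ when $\eta$ is small. By Lemma \ref{lem:chord} and \eqref{eq:powers}, some power of $\widetilde f$ has more than one solution.

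(3) By (1), finitely many dimensions can be absorbed in the constant $c_d$, so we may assume that $n$ is large. Let $f$ be as in Lemma \ref{lem:high}. Fix $r_+\in(0,1)$ with $C_1r_+^3\le c_1/2$, and let $r_-=4C_1/(c_1n)<r_+/2$. For $r_-\le r\le r_+$,
$$
\psi_f(r)-\psi_f(0)\ge-\tfrac34c_1nr>r\big(\psi_f(1)-\psi_f(0)\big).
$$
By Lemma \ref{lem:chord}, no set $M_\tau$ meets $[r_-,r_+]$, and some $M_\tau$ contains points $r'<r_-$ and $r''>r_+$. Comparing $r'$ with $1$ we get, for large $n$,
$$
\tau\ge\psi_f(r')-\psi_f(1)\ge c_1n-C_1(1+nr_-^4)\ge\tfrac12c_1n.
$$
By \eqref{eq:powers}, $S(f^\tau)$ contains two points at distance $\tau(r''-r')\ge c_1r_+n/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:touching}]
Lemma \ref{lem:contact}(1) shows that (i) implies (ii).

Assume \eqref{eq:good} and (ii). By Theorem \ref{thm:main}, every power of $f$ has a unique solution. By Lemma \ref{lem:chord}, the function $F(s)=s+\psi_f(s)$ is then convex. By Lemma \ref{lem:contact}(3), $g=g_r$ and $F(r+s)\ge F(r)-O(s^2)$ as $s\to0$. A convex function with this property is minimal at $r$, so (i) holds.

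If \eqref{eq:good} fails, take $f=e^{-u}$ as in \eqref{eq:u}, with $E=\{0,\delta\}$, and let $r\in(0,\delta)$ maximize $\chi$ on $[0,\delta]$. By \eqref{eq:profile}, $\psi_f'(r)=-1$. The form $g_r=\widehat g_{\rho(r)}$ is positive definite, so Lemma \ref{lem:contact}(2) gives a contact measure $\nu$. Lemma \ref{lem:contact}(3) forces $n\nu(a)=-\psi_f'(r)=1$. Hence $(e^r,g_r)$ satisfies (ii), although $r\notin S(f)$.
\end{proof}

\section{The problem without the exponent $1/d$}\label{sec:second}

The second problem of \cite{AGV} is the following.

\begin{problem}\label{p2}
For $f:\R^n\to[0,1]$ with $f(0)=1$ and an even $d\ge2$, find the least value of $\int_{\R^n}te^{-g(x)}\,dx$ over the $t\ge1$ and $g\in\H_d(\R^n)$ with $f\le te^{-g}$.
\end{problem}

In \cite[Theorem 1.2]{AGV} a unique solution is obtained when $f$ is log-concave and the set $\bigcup_{0<\lambda<1}(\log\frac1\lambda)^{-1/d}\{f\ge\lambda\}$ is bounded. The compactness argument of Lemma \ref{lem:basic} shows that neither hypothesis is needed. For log-concave functions and $d=2$, compare \cite{IT}.

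\begin{propo}
Let $f:\R^n\to[0,1]$ be measurable, with $f(0)=1$ and $\int f>0$. If $f$ has an integrable majorant $te^{-g}$ with $g\in\H_d(\R^n)$, then Problem \ref{p2} has a unique solution.
\end{propo}

\begin{proof}
Write $f=e^{-u}$. We have to minimize the lower semicontinuous function $e^rV(g)$ on the closed convex set $\{(r,g):r\ge0,\ 0\le g\le r+u\}$. Choose $b\ge1$ and a bounded set of positive measure on which $u\le b$. The supremum of $|g|$ on this set is a norm on $\H_d(\R^n)$. Hence there is $D>0$ such that every admissible pair satisfies $g\le D(r+b)|x|^d$, and so
$$
e^rV(g)\ge|B_2^n|\,e^r\big(D(r+b)\big)^{-n/d}.
$$
Therefore the sublevel sets of $e^rV(g)$ are compact, and the minimum is attained. It is attained only once because, as shown in \cite{AGV}, the function $\int e^{r-g}$ is strictly convex in $(r,g)$ where it is finite.
\end{proof}

\begin{rmk}
The proposition applies whenever $f$ has bounded support. In particular, it covers the function of \cite[Example 4.1]{AGV}, which was out of reach of the method used there.
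\end{rmk}

\end{document}
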